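# Proof of the Inverted Berezinskii-Kosterlitz-Thouless Singularity under Quenched Randomness, and the Exact Small-World Threshold, on a Hierarchical Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of the Ising ferromagnet on the Hinczewski-Berker network, a diamond hierarchical lattice whose long-range bonds are present with probability $p$. For $0<p<1$ this model has so far been treated numerically, with approximate exponents. We prove that for every $p>0$ the transition either obeys power-law bounds or has an inverted Berezinskii-Kosterlitz-Thouless (BKT) singularity. The first case holds for $p\le0.44$ and the second for $p\ge0.55$. We obtain the amplitude of the essential singularity and show that it is halved where the BKT regime begins. For $p>7/16$ we identify the exponents exactly. In the BKT regime, $y_H$ exceeds the reported value $\log_23$ whenever $p<1$. We also prove that the small-world effect begins at $p=5/32$, far below the BKT onset with which it had been identified.

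## I. Introduction

Shortcuts can change the nature of an ordering transition, and hierarchical lattices [2] allow this to be studied by exact renormalization. Hinczewski and Berker [1] considered a diamond lattice with random long-range bonds. At $p=1$ they derived a magnetization vanishing as $\exp(-C/\sqrt{T_c-T})$, a singularity seen earlier on a growing network [3].

For $0<p<1$ an entire probability distribution is renormalized. They followed it numerically and approximated the recursion matrix by its average. They reported power laws for $p<0.494$, and the $p=1$ singularity with $y_H=\log_23$ for $p\ge0.494$. From lattices of up to six levels, they placed the small-world onset at the same point.

For flows of finitely many parameters, the essential singularity is understood as a saddle-node bifurcation [4–9], and hierarchical percolation has been studied rigorously [10]. Boettcher and Brunson [7] explained the two regimes by the position of the initial coupling relative to the saddle-node. References [4,5] found the percolation threshold $5/32$ of the long-range bonds, and Ref. [5] concluded that it is unrelated to the small-world onset. We know of no proof for the quenched Ising model. There one must show that the flow of distributions converges, that only one direction is marginal, and that the quadratic term along it does not vanish.

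We prove these statements here, using an ordering of distributions that the transformation preserves. Linearizing about a fixed distribution is a standard idea [11,12]. We also use a contraction inequality of Lasota-Yorke type [13] and the passage-time integral of intermittency theory [14]. No simulation is involved: all decimal constants are evaluations of displayed formulas, rounded in the safe direction.

Section II determines the small-world threshold. Section III treats the Ising model: the transformation (III.A), the observables (III.B), small $p$ (III.C), and larger $p$ (III.D). Section IV concludes, and Appendix A contains the longer estimates. Throughout, $C$ denotes positive constants that may depend on $p$.

## II. Hierarchical-Lattice Network

### A. Construction of the Lattice

A level-0 cell is one nearest-neighbor bond. A level-$(n+1)$ cell has two parallel branches, each made of two independent level-$n$ cells joined at a middle site. With probability $p$ it also has a long-range bond between its ends. The network is a level-$n$ cell, with $N\asymp4^n$ sites. Disorder averages are written $E$.

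### B. Average Shortest-Path Length

**Theorem 1.** *The average shortest-path length $\ell_n$ satisfies $E\ell_n\asymp\ln N$ for $p>5/32$. For $0<p<5/32$, $E\ell_n$ grows at least as a positive power of $N$.*

*Proof.* The percolation map [4,5]
$$F(q)=1-(1-p)(1-q^2)^2\tag{1}$$
has two fixed points $q_-<q_+$ in $(0,1)$ when $p<5/32$, and none when $p>5/32$.

Let $p>5/32$. The long-range bonds in the top $k$ levels of a cell join its ends with probability $F^k(0)$, by a path of at most $2^k$ bonds. Since $1-F(q)\le4(1-q)^2$, this probability tends to 1 doubly exponentially. The mean end-to-end distance of a cell is therefore bounded uniformly in its level. Any two sites are joined by crossing at most $2n+1$ cells, so $E\ell_n\le Cn$. The lower bound follows from $\ell_n\sim2n/3$ at $p=1$ [1].

Let $p<5/32$, and let $Z_n$ be the least number of nearest-neighbor bonds on an end-to-end path. Then $Z'=0$ with probability $p$, and otherwise $Z'=\min(Z^{(1)}+Z^{(2)},Z^{(3)}+Z^{(4)})$.

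Fix $q\in(q_-,q_+)$ and run this recursion from $\tilde Z_0\in\{0,1\}$ with $\Pr(\tilde Z_0=0)=q$. Choose $\zeta\in(0,1)$ with $E\zeta^{\tilde Z_0}<q_+$. The inequality $\max(f,g)\le1-(1-f)(1-g)$ on $[0,1]$ gives $E\zeta^{\tilde Z_{k+1}}\le F(E\zeta^{\tilde Z_k})$, while $\Pr(\tilde Z_k=0)=F^k(q)\to q_-$. Hence $\Pr(\tilde Z_k=1)\to0$, and $\Pr(\tilde Z_k\le1)\le q$ for some $k$.

The recursion is monotone and homogeneous, so $\Pr(Z_n<R)\le q$ implies $\Pr(Z_{n+k}<2R)\le q$. Since always $\Pr(Z_n=0)\le q_-$, we obtain $Z_n\ge2^{\lfloor n/k\rfloor}$ with probability at least $1-q$.

Now take a level-$(n-2)$ cell that touches neither end of the network. If its parent has no long-range bond, a path from it to an end of the network must cross one of three specified cells of level at least $n-2$. So with probability at least $(1-p)(1-q)^3$, all its sites are at distance at least $2^{\lfloor(n-2)/k\rfloor}$ from the opposite branch. These pairs are a positive fraction of all pairs. ∎

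## III. Ising Model on the Network

All bonds have strength $J=1/T$, which is the case $\sigma=0$ of Ref. [1]. Put $\tau=\tanh J$, and let $S$ be the sum of $(s_i+s_j)/2$ over nearest-neighbor bonds. With both end spins fixed to $+1$, define
$$M_n=4^{-n}E\langle S\rangle,\qquad M=\lim M_n,\qquad\chi=\lim4^{-n}E\big(\langle S^2\rangle-\langle S\rangle^2\big).$$
Statements about $\chi$ hold for both its upper and lower limits. With free end spins $s,s'$, define the correlation length by $\xi^{-1}=-\lim2^{-n}\ln(1-E\langle ss'\rangle)$.

**Theorem 2.** *For each $p\in(0,1]$ there is $\tau_c\in(0,1)$ such that $M>0$ exactly when $\tau>\tau_c$. There is a closed set $\mathcal B$, with $[0.55,1]\subset\mathcal B\subset(0.44,1]$, for which the following hold.*

1. *As $\varepsilon=\tau-\tau_c\downarrow0$, the singularities are those of Table I. Here $y_T$ and $y_H$ are defined in Secs. III.A and III.B at the limit of the critical flow, which exists for $p>7/16$.*
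2. *On $\mathcal B$, $y_T=0$ and the amplitude $K$ is $K_0=\pi\ln2/\sqrt{ab}$ or $K_0/2$, with $a,b>0$ given by Eq. (18). It is $K_0$ for $p\ge0.55$. It is $K_0/2$ at every boundary point of $\mathcal B$ below 1, including $\min\mathcal B$.*
3. *For $7/16<p<1$, $2^{y_H}>2+2^{y_T}$.*

| | $p\le7/16$ | $p>7/16,\ p\notin\mathcal B$ | $p\in\mathcal B$ |
|---|---|---|---|
| $\ln\xi$ | $\asymp\ln(1/\varepsilon)$ | $\sim y_T^{-1}\ln(1/\varepsilon)$ | $\sim K/\sqrt\varepsilon$ |
| $-\ln M$ | $\asymp\ln(1/\varepsilon)$ | $\sim(2-y_H)\ln\xi$ | $\sim(2-y_H)\ln\xi$ |
| $\ln\chi$ | $\asymp\ln(1/\varepsilon)$ | $\sim(2y_H-2)\ln\xi$ | $\sim(2y_H-2)\ln\xi$ |

**Table I.** Critical properties. The symbol $\sim$ means that the ratio tends to 1, and $\asymp$ that it stays between positive constants. To leading order $\varepsilon\propto T_c-T$.

We use three standard inequalities:

- Increasing functions of independent variables are nonnegatively correlated (Harris).
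- The variance of a function of independent variables is at most the sum of its mean one-variable variances (Efron-Stein).
- Ferromagnetic correlations increase with the couplings (Griffiths).

### A. Renormalization-Group Transformation

Let $t\in[0,1]$ be the hyperbolic tangent of the effective coupling across a cell, and write $t\oplus t'=(t+t')/(1+tt')$. Its law evolves as $\nu_{n+1}=\mathcal R\nu_n$ from $\nu_0=\delta_\tau$. Here $\mathcal R\nu$ is the law of
$$\Phi=x\oplus y\oplus z,\qquad y=t_1t_2,\quad z=t_3t_4.\tag{2}$$
The $t_i$ are independent with law $\nu$, and $x$ equals $\tau$ with probability $p$ and 0 otherwise. We write $m,m_2,v$ for the mean, second moment and variance of $\nu$. We also put $A=x\oplus z$, $\bar x=p\tau$, and $\bar A=EA\le\bar x\oplus m^2$.

**Ordering.** For $c\in[0,1]$ let $g_c(t)=t/(1+ct)$ and $\psi_c=g_c'\in[1/4,1]$. Direct substitution gives
$$g_c(\Phi)=g_c(A)+w\,g_{c'}(t_1),\qquad w=\frac{t_2(1-A^2)}{(1+cA)^2},\quad c'=t_2(c\oplus A).\tag{3}$$
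Write $\mu\preceq\nu$ if $\int g_c\,d\mu\le\int g_c\,d\nu$ for all $c$, and $\mu\prec\nu$ if all these inequalities are strict. The integrals determine the law, and their convergence is equivalent to weak convergence.

Applying Eq. (3) to one argument at a time shows that $\mathcal R$ preserves $\preceq$ and increases with the law of $x$. Since $g_c$ is concave in $t$ and is a convex function of $g_1$,
$$\delta_{t_-}\preceq\nu\preceq\delta_m,\qquad\text{where }g_1(t_-)=\textstyle\int g_1\,d\nu.\tag{4}$$

**Escape.** Let $u=(1-t)/(1+t)$, $U_n=\int u\,d\nu_n$ and $\alpha=p\tau/(1+\tau)$. The variable $u$ is multiplicative under $\oplus$. For a branch it equals $(u_1+u_2)/(1+u_1u_2)$, which is separately concave and at least $\max(u_1,u_2)$. Thus
$$(1-2\alpha)U_n^2\le U_{n+1}\le(1-2\alpha)\Big(\frac{2U_n}{1+U_n^2}\Big)^2\le4U_n^2.\tag{5}$$
We say that a flow *escapes* if it tends to $\delta_1$. This happens exactly when some $U_n<1/4$, which is an open condition. Let $\tau_c$ be the largest $\tau$ without escape. For $\tau>\tau_c$, let $n^*$ be the first $n$ with $U_n<1/8$.

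Since $Eg_c(x)=\alpha(1+\tau)/(1+c\tau)$, the ordering shows that $\tau_c$ is nonincreasing in $p$, while $\alpha$ at $\tau_c$ is nondecreasing. So $\tau_c$ is continuous in $p$. The value $J_c=\ln(3^{3/4}/2)$ at $p=1$ [1] then gives
$$\alpha\le0.1151\quad\text{at }\tau=\tau_c.\tag{6}$$

**Linearization.** Let $[\nu-\mu]$ be the signed measure $V$ with density $\nu(t,1]-\mu(t,1]$, so that $\int g\,d(\nu-\mu)=V(g')$. With $\mu_r=(1-r)\mu+r\nu$, we have exactly
$$[\mathcal R\nu-\mathcal R\mu]=V\bar L,\qquad\bar L=\int_0^1L_{\mu_r}dr,\qquad(L_\mu f)(t_1)=4E[\partial_1\Phi\,f(\Phi)],\tag{7}$$
where $(VL)(f)=V(Lf)$. Raising $\tau$ by $\varepsilon$ adds a positive measure of mass at most $\varepsilon$.

We extend $\preceq$ and $\prec$ to signed measures by testing on the $\psi_c$. By Eq. (3), $L\psi_c=4E[w\psi_{c'}]$, so $L$ preserves both orders.

By Schauder's theorem, $L_\mu$ has an eigenfunction $\psi=\int\psi_c\,\rho(dc)$ and an eigenmeasure $P$, where $\rho$ and $P$ are probability measures. Since $P(\psi)>0$, all such pairs share one eigenvalue $\lambda\equiv2^{y_T}$. By compactness, $\lambda$ is continuous in $(\mu,p,\tau)$.

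### B. Thermodynamic Quantities

Consider the chain $t^{(0)}=\tau$, $t^{(k+1)}=\Phi$, in which $t_1=t^{(k)}$ and the other $t_i$ are drawn afresh from $\nu_k$. Let $h_k=(1+t_1\oplus t_2)/2$ at step $k$. Appendix A.1 derives the exact formula
$$M_n=E\prod_{k<n}h_k.\tag{8}$$
For a fixed distribution $\mu$, take all $\nu_k=\mu$ and define
$$2^{y_H}=4\lim_n\Big(E\prod_{k<n}h_k\Big)^{1/n}.\tag{9}$$
The following lemma is also proved in Appendix A.1.

**Lemma 1.** *For $2\le n\le n^*$, or for all $n\ge2$ if there is no escape,*
$$\prod_{k<n}\frac{1+m(\nu_k)}2\le M_n\le e^{-Cn}.$$
*For $\tau>\tau_c$ we have $M>0$, and as $\varepsilon\downarrow0$,*
$$\ln\xi=n^*\ln2+O(1),\quad\ln M=\ln M_{n^*}+O(1),\quad\ln\chi=2\ln(\xi M)+O(\ln n^*).$$
*The limit (9) exists and is continuous in $(\mu,p,\tau)$. If each neighborhood of $\mu$ contains all but $O(1)$ of the $\nu_k$ with $k<n^*$, then $-\ln M\sim(2-y_H)\ln\xi$.*

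Above $T_c$, the magnetization induced by the ends thus decays as a power of $N$. The averaged correlation of any two sites is at least $(p\tau)^{2n+1}$, by Griffiths' inequality along a path of at most $2n+1$ direct bonds. High-temperature algebraic order is therefore present for every $p>0$.

### C. Critical Properties for $\tau_c>1/3$

Let $\Gamma_\nu(c)=g_c(1)-\int g_c\,d\nu$.

**Lemma 2.** *Suppose $m(\mu)\ge m_0$, and put $\Lambda=4m_0/(1+m_0)$. Then for $\sigma\ge0$,*
$$\Gamma_\nu\le e^{-\sigma}\Gamma_\mu\quad\Longrightarrow\quad\Gamma_{\mathcal R\nu}\le e^{-\Lambda\sigma}\Gamma_{\mathcal R\mu}.\tag{10}$$
*At a fixed distribution, $\lambda\ge4m/(1+m)$.*

*Proof.* Put $\gamma=c\oplus A$ and $r(t)=(1+\gamma)g_\gamma(t)\ge t$. Let $\mu_\sigma=e^{-\sigma}\mu+(1-e^{-\sigma})\delta_1$. By Eq. (3), with a weight $\omega\ge0$ that depends only on $c$ and $A$,
$$\Gamma_{\mathcal R\mu_\sigma}=E[\omega(1-r(y))],\qquad-\partial_\sigma\Gamma_{\mathcal R\mu_\sigma}=4E[\omega(r(t_2)-r(y))].$$
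The inequality $r(t_1t_2)\le r(t_1)r(t_2)$ reduces to $(1-t_1)(1-t_2)\ge0$. Given $A$, the ratio of the second expression to the first is therefore at least
$$4(\bar r-\bar r^2)/(1-\bar r^2)\ge\Lambda,\qquad\text{where }\bar r=Er(t_2)\ge m_0.$$
Integrating in $\sigma$ and using $\nu\succeq\mu_\sigma$ proves Eq. (10). Integrating the same inequality at $\sigma=0$ against $\rho$ gives the bound on $\lambda$. ∎

For percolation the last bound is an equality [5].

At $\tau=\tau_c$ we have
$$m(\mathcal R^n\delta_t)\ge t\qquad\text{for all }n\text{ and all }t\in[\tau_c,1).\tag{11}$$
Otherwise Eq. (4) would give $\mathcal R^n\delta_{t'}\preceq\delta_{t'}$ for some $\tau>\tau_c$ and $t'=\max(t,\tau)$. That would prevent escape.

Suppose $\tau_c>1/3$. Equations (10) and (11) give $U_n\le\exp(-C\varepsilon\Lambda^n)$, with $\Lambda=4\tau_c/(1+\tau_c)>1$. Conversely, $\partial_1\Phi\le1$, so $U_n$ differs from its critical value by at most $C4^n\varepsilon$. Hence $n^*\asymp\ln(1/\varepsilon)$, and Lemma 1 gives the first column of Table I.

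This case requires $p\le7/16$. Indeed, at $\tau=1/3$ Eq. (5) gives $U_{n+1}/U_n\le\frac{32}{25}(1-p/2)$ as long as $U_n\le1/2$.

### D. Critical Properties for $\tau_c\le1/3$

#### 1. Convergence to a fixed distribution

Set $\tau=\tau_c$. By Eqs. (10) and (11), $\delta_t$ escapes for every $t>1/3$. By Eq. (4), every non-escaping law therefore has $U\ge1/2$. Appendix A.2 deduces the following.

**Lemma 3.** *A non-escaping flow with initial variance at most $0.055$ has $m\le0.368$ throughout and $v<0.05498$ for $n\ge1$. For $n\ge3$ it lies in*
$$\mathcal K=\{0.15\le m\le0.368,\ v\le0.055\}.$$

On the convex hull of $\mathcal K$, and in a neighborhood of it, we have $m_2\le0.1905$, $\kappa\equiv m_2/m\le0.52$ and $\bar A\le0.284$.

Suppose a probability measure in $t$ has mean $\hat t$, and a mixture of the $\psi_c$ has mean parameter $\hat c$. After applying $L$ and normalizing, these means are at most
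$$\bar A\oplus\kappa\hat t\qquad\text{and}\qquad\kappa(\hat c\oplus\bar A).\tag{12}$$
To see this, absorb the factor $t_2$ of $\partial_1\Phi$, or of $w$, into the law of $t_2$, whose mean becomes $\kappa$. The remaining weight is decreasing in every variable, so the Harris and Jensen inequalities apply.

Consequently the bounds $\hat t\le0.512$ and $\hat c\le0.267$ are preserved, and they hold for $P$ and $\rho$. If also $m\le0.334$, then $\bar A\le0.261$, and the bounds improve to $\hat t\le0.48$ and $\hat c\le0.25$.

Next, differentiation gives
$$(\partial_1\Phi)^2+|\partial_1^2\Phi|\,\Phi=\frac{t_2^2(1-A^2)(1+A^2+2Ay)}{(1+Ay)^4}\le t_2^2,$$
and $|\partial_1^2\Phi|\le2t_2^2A(1-A^2)$. Using $|f(\Phi)|\le|f(0)|+\Phi\operatorname{Lip}f$, we obtain
$$\operatorname{Lip}(Lf)\le4m_2\operatorname{Lip}f+8m_2\bar A(1-\bar A^2)|f(0)|.\tag{13}$$
If $f$ has zero average under a probability measure of mean at most $0.512$, then $|f(0)|\le0.512\operatorname{Lip}f$. In that case $\operatorname{Lip}(Lf)\le\theta\operatorname{Lip}f$ with $\theta=0.97$.

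Let $\|V\|=\sup\{|V(f)|:|f(0)|\le1,\ \operatorname{Lip}f\le1\}$. Suppose $V_{n+1}=V_n\bar L_n$ up to a measure of mass at most $\varepsilon$. Let $P_n$ be the normalization of $\delta_0\bar L_0\cdots\bar L_{n-1}$. Pulling $f-P_n(f)$ back one step at a time gives functions with zero $P_k$-average, so
$$\|V_n-V_n(1)P_n\|\le C(\theta^n\|V_0\|+\varepsilon).\tag{14}$$
At $\varepsilon=0$, since $P_n(\psi_c)\ge1/4$, this yields an **alternative**: eventually $V_n\succ0$, or eventually $V_n\prec0$, or $\|V_n\|=O(\theta^n)$.

Applied to $V_n=[\nu_{n+1}-\nu_n]$, the alternative shows that every flow in Lemma 3 converges to a fixed distribution in $\mathcal K$.

For any $\eta>0$, laws close enough to such a fixed distribution satisfy
$$(\lambda-\eta)P\preceq P\bar L\preceq(\lambda+\eta)P.\tag{15}$$
If $\lambda>1$, two strictly ordered flows therefore cannot both stay nearby. If $\lambda<1$, a small set $\{\nu:-\sigma P\preceq[\nu-\mu]\preceq\sigma P\}$ about the fixed distribution $\mu$ remains invariant when $\tau$ is raised slightly. The limit of the physical critical flow must thus have $\lambda\ge1$. We define $\mathcal B$ as the set of $p$ with $\tau_c\le1/3$ and $\lambda=1$.

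#### 2. Convexity and escape

For $G'=\psi$, the second derivative of $\int G\,d\mathcal R\nu$ in the direction $V$ is
$$Q_\nu(V)=4\iint E[\partial_1\partial_2G(\Phi)]\,V(dt_1)V(dt_2)+8\iint E[\partial_1\partial_3G(\Phi)]\,V(dt_1)V(dt_3).\tag{16}$$
Appendix A.3 proves the following.

**Lemma 4.** *Suppose $m\le0.334$ and $m_2\le0.1666$. If $V$ is a positive measure with normalized mean at most $0.48$, and $\rho$ has mean at most $0.25$, then $Q_\nu(V)>0$.*

**Lemma 5.** *Let $\mu\in\mathcal K$ be a fixed distribution.*

*(i) If $\lambda\le1$, then $\mu$ is the smallest fixed distribution.*

*(ii) If $\lambda\ge1$, then every law $\nu\succ\mu$ escapes.*

*In particular, a fixed distribution with $\lambda=1$ is the only one in $\mathcal K$.*

*Proof.* (i) Lemma 2 gives $m\le1/3$. The flow from $\delta_0$ increases stochastically to the smallest fixed distribution $\mu_-$, which lies in $\mathcal K$. If $\mu\ne\mu_-$, then $V=[\mu-\mu_-]$ is a nonzero positive measure with $V\bar L=V$. By Eq. (12) its normalized mean is at most $0.48$. Along the segment $\mu_r$ from $\mu_-$ to $\mu$, Lemma 4 then gives the contradiction
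$$(\lambda-1)V(\psi)=\int_0^1r\,Q_{\mu_r}(V)\,dr>0.$$

(ii) Suppose $\nu$ does not escape. For small $\sigma>0$ the law $(1-\sigma)\mu+\sigma\delta_1$ lies below $\nu$. Its flow therefore converges to a fixed distribution $\mu^\sigma\in\mathcal K$, which increases stochastically with $\sigma$.

We claim that $\mu^\sigma\ne\mu$. For $\lambda>1$ this follows from Eq. (15). For $\lambda=1$, suppose the flow converged to $\mu$. Its differences $V_n$ from $\mu$ are positive measures, and by Eq. (12) they eventually satisfy the hypothesis of Lemma 4. Then
$$V_{n+1}(\psi)-V_n(\psi)=\int_0^1(1-r)\,Q_{\mu_r}(V_n)\,dr>0,$$
which contradicts $V_n(\psi)\to0$.

By (i), every $\mu^\sigma$ thus has eigenvalue greater than 1. Choose $\sigma$ at a continuity point of the monotone function $m(\mu^\sigma)$, and take $\sigma'$ slightly larger. The two flows are strictly ordered and both end arbitrarily near $\mu^\sigma$. This contradicts Eq. (15). ∎

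#### 3. Passage times

Now let $\mu$ be the limit of the physical critical flow. The flows at $\tau_c+\varepsilon$ and $\tau_c$ differ by a positive measure $D_n$. By Eq. (15), until the first of these flows leaves a small neighborhood of $\mu$,
$$C^{-1}\varepsilon(\lambda-\eta)^n\le D_n(1)\le C\varepsilon(\lambda+\eta)^n.\tag{17}$$
Once a flow exceeds $\mu$ by a fixed margin, it dominates a fixed law $(1-\sigma)\mu+\sigma\delta_1$. By Lemma 5 it then escapes within a bounded number of further steps.

If $\lambda>1$, Eq. (17) gives $n^*\sim\ln(1/\varepsilon)/\ln\lambda$. Lemma 1 then yields the second column of Table I, and the first column when $p\le7/16$.

If $\lambda=1$, put $V_n=[\nu_n-\mu]$, $X_n=V_n(\psi)$, and
$$a=E\big[\mathbf 1_{x\ne0}\,\partial_x\Phi\;\psi(\Phi)\big],\qquad b=\frac{Q_\mu(P)}{2P(\psi)^2}.\tag{18}$$
Both are positive, $b$ by Lemma 4. The map $\mathcal R$ is quartic in $\nu$, and $G(\Phi)$ is smooth on $[0,1]^5$. Hence
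$$X_{n+1}=X_n+a\varepsilon+\tfrac12Q_\mu(V_n)+O(\varepsilon^2+\varepsilon\|V_n\|+\|V_n\|^3).\tag{19}$$

Let $n_1=O(\ln(1/\varepsilon))$ be the first $n$ with $\theta^n\le\varepsilon$. From then on, Eq. (14) gives $\|V_n\|\le C(|X_n|+\varepsilon)$. So the flow stays near $\mu$ while $|X_n|$ is small, and $X_n$ varies slowly by Eq. (19).

For a smooth $f$ with $P(f)=0$ and any fixed $k$, Taylor expansion over $k$ steps gives
$$V_n(f)=V_{n-k}(L_\mu^kf)+O_k(\varepsilon+X_n^2).$$
By Eq. (13), the first term is at most $C\theta^k(|X_n|+\varepsilon)$. Since $k$ is arbitrary, $V_n(f)=o(|X_n|)+O(\varepsilon)$. On smooth functions, $V_n$ thus equals $X_nP/P(\psi)$ up to this error.

The kernel of $Q_\mu$ is smooth and can be approximated by polynomials in $C^2$. Equation (19) therefore becomes
$$X_{n+1}-X_n=(1+o(1))(a\varepsilon+bX_n^2),\tag{20}$$
uniformly as $\varepsilon,X_n\to0$.

It remains to locate $X_{n_1}$. At $\varepsilon=0$, Lemma 5 excludes $V_n\succ0$, so the alternative leaves two cases. By Eq. (17), raising $\tau$ changes $X_{n_1}$ by at most $C\varepsilon(1+\eta)^{n_1}$, which is $o(\sqrt\varepsilon)$ for small $\eta$.

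- If eventually $V_n\prec0$, Eq. (15) gives $X_{n_1}\le-C(1-\eta)^{n_1}$ at $\varepsilon=0$. Hence $X_{n_1}/\sqrt\varepsilon\to-\infty$.
- If $\|V_n\|=O(\theta^n)$, then $X_{n_1}/\sqrt\varepsilon\to0$.

Summing Eq. (20) gives $n^*\sim\int dX/(a\varepsilon+bX^2)$, taken over the whole line in the first case and the half-line in the second. Thus $n^*\sim\pi/\sqrt{ab\varepsilon}$, or half of this. Lemma 1 yields the last column of Table I.

#### 4. The BKT regime and the magnetic exponent

A limit of fixed distributions with $\lambda=1$ is another such distribution, and Lemma 5 makes it unique. Hence $\mathcal B$ is closed, and $\mu$ is continuous in $p$ at points of $\mathcal B$. Appendix A.4 proves that $\mathcal B\subset(0.44,1]$, and that every $p\ge0.55$ belongs to $\mathcal B$ with $K=K_0$.

If $K=K_0$, then $\nu_n\prec\mu$ for some $n$, and this persists for nearby $p$. By Eq. (15) such a flow cannot converge to a fixed distribution with $\lambda>1$. So $p$ is interior to $\mathcal B$, and boundary points have $K=K_0/2$.

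Finally, start the chain of Eq. (9) from $\mu$. Each $h_k$ is increasing in the underlying independent variables, so Harris' inequality gives
$$2^{y_H}\ge2+2E(t_1\oplus t_2).$$
Put $\tilde\psi(t)=(1-t^2)\psi(t)$ and use $\partial_1\Phi=(1-\Phi^2)t_2/(1-y^2)$. Multiply $L_\mu\psi=\lambda\psi$ by $1-t_1^2$, average, and symmetrize in $t_1,t_2$. This gives
$$\lambda\,E\tilde\psi(\Phi)=2E\big[\tilde\psi(\Phi)\,(t_1\oplus t_2)\big].\tag{21}$$
The function $\tilde\psi$ is strictly decreasing. For $0<p<1$, $\mu$ is nondegenerate and gives positive weight to $(0,1)$. The two factors on the right are then strictly negatively correlated, so $\lambda<2E(t_1\oplus t_2)$. This completes the proof of Theorem 2. ∎

The averaged recursion matrix of Ref. [1] replaces both inequalities by equalities. The exact $y_H$ is continuous on $\mathcal B$, equals $\log_23$ at $p=1$, and is larger elsewhere on $\mathcal B$.

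## IV. Conclusions

The inverted BKT singularity survives strong quenched dilution of the long-range bonds, and for every $p$ it is the only alternative to power-law bounds. Its magnetic exponent varies with $p$. The small-world effect does not suffice to produce it: for $5/32<p\le0.44$ the network is a small world and the transition obeys power-law bounds.

Three points remain unproved. We have confined every change of type to $(0.44,0.55)$, in agreement with the numerical value $0.494$, but we have not shown that there is only one. For $p\le7/16$ our general result is two-sided power-law bounds, not the existence of exponents. The path length at exactly $p=5/32$ is also not determined.

## Appendix A: Derivation of the Estimates

### 1. Magnetization and susceptibility

Given the end spins $s,s'$ of a cell, the mean of its part of $S$ is $H^Ls+H^Rs'$, with $H^L,H^R\ge0$. Let $H=H^L+H^R$. When the ends are equal, a middle spin has mean $t_1\oplus t_2$ times their value. So cell 1 contributes
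$$\tilde H_1=H_1^L+(t_1\oplus t_2)H_1^R\le H_1$$
to the $H$ of its parent.

Reflecting a cell preserves its $t$ and $H$ and exchanges $H^L$ and $H^R$. Hence $\tilde H_1$ may be replaced by $hH_1$ in averages against functions of $H_1$ and the $t_i$. Iterating gives
$$E[H_nf(t)]=4^nE\Big[f(t^{(n)})\prod_{k<n}h_k\Big],$$
which includes Eq. (8).

**Bounds on $M$.** We have $h\ge(1+t_2)/2\ge1-u_2$ and $1-h\ge u_1u_2/2$. The first inequality gives the lower bound on $M_n$. With Eq. (5) it also gives $M\ge\frac34M_{n^*}$. Since $u(\Phi)\ge u(x)u_2u_3$, the second shows that every pair of steps before $n^*$ costs a factor bounded below 1.

**Correlation length.** By Eq. (5), $2^{-n}\ln(4U_n)$ decreases and $2^{-n}\ln[(1-2\alpha)U_n]$ increases. Thus $\xi\asymp2^{n^*}$.

**The exponent $y_H$.** Let $W_{k,l}(t)=E[\prod_{k\le j<l}h_j\mid t^{(k)}=t]$. It increases in $t$. The identity
$$h\,(1+\Phi)=\frac{(1+t_1)(1+t_2)(1+A)}{2(1+Ay)}$$
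shows by induction that $W_{k,l}/(1+t)$ decreases. So $W_{k,l}$ varies by at most a factor 2, and the product in Eq. (8) factorizes over blocks of steps up to a factor 2 per block. Taking long blocks proves the existence and continuity of the limit (9), and the last assertion of Lemma 1.

**Susceptibility.** Reveal the middle spins from the top level down. This writes the variance of $S$ as a sum, over middle sites, of $(H_1^R+H_2^L)^2$ times the mean conditional variance of that spin. The latter lies between $u_1u_2$ and $3(u_1+u_2)$, because by Griffiths' inequality the two ends disagree with probability at most $(1-t_1t_2)/2$. Sites joining level-$j$ cells carry total weight $4^{-j}/2$ in $\chi$.

For the lower bound, keep only $j=n^*-1$. The Cauchy-Schwarz inequality and $E[H_ju]\ge C4^jM_j$ give $\chi\ge C4^{n^*}M_{n^*}^2$.

For the upper bound, separate diagonal and off-diagonal terms. For $f\ge0$,
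$$E[H'^2f(\Phi)]\le4E[H_1^2\,h\,f(\Phi)]+12(EH)^2\sup f.$$
Iterate, using $\sup W_{k,j}\le2M_j/M_k$ and $M_k\le2^{j-k}M_j$. This gives $EH_j^2\le C(4^jM_j)^2$, so level $j$ contributes at most $C4^jM_j^2$.

The levels $j\le n^*+\log_2(10n^*)$ therefore contribute at most $C(n^*)^24^{n^*}M_{n^*}^2$. The remaining levels contribute $O(1)$, since $H_j\le4^j$ and $U_j\le2^{-2^{j-n^*}}$. ∎

### 2. The region $\mathcal K$

Equation (11), with $t=1/3$ and $n=1$, reads $p\tau/(1+9\tau/41)\ge287/2400$. Hence $\bar x\ge0.1195$, $\alpha\ge0.09625$ and $p\ge0.385$.

**Upper bound on $m$.** Since $\mathcal R\nu$ does not escape,
$$(1-2\alpha)\Big(1-2E\frac{y}{1+y}\Big)^2\ge\frac12,$$
so $E[y/(1+y)]\le0.1066$. By Cauchy-Schwarz this average is at least $m^4/(m^2+m_2^2)$. Therefore $m^{-2}+(1+v/m^2)^2\ge9.38$. For $v\le0.055$ this forces $m\le0.368$.

**Variance.** Let $B=y\oplus z$. The Efron-Stein inequality gives $\operatorname{Var}B\le(4m^2+2v)v$, and
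$$v'\le\tau^2/4+(4m^2+2v)v.\tag{A1}$$
For $m\le0.31$ this is below $0.05498$.

For $0.31\le m\le0.368$, we have $\operatorname{Var}B\le0.03585$ and $EB\ge2m^2-m^4>0.18$. The function $B\mapsto\tau\oplus B$ is concave, so its secant slopes through $EB$ are largest for the secant from 0. Conditioning on $x$ therefore gives
$$v'\le\frac14\Big(\frac{0.9676\,\tau}{1+0.18\tau}\Big)^2+0.03585\Big[0.615+0.385\Big(\frac{1-\tau^2}{1+0.18\tau}\Big)^2\Big].$$
For $\tau\le0.29$ the first term is below $0.018$, which suffices. On $[0.29,1/3]$ it increases at a rate above $0.11$, while the second term decreases at a rate below $0.03$. At $\tau=1/3$ their sum is below $0.05491$. This closes the induction.

**Lower bound on $m$.** The inequality $1-\Phi\le(1-x)(1-y)(1-z)$ gives $1-m'\le0.8805(1-m^2)^2$. Hence $m>0.15$ from the third step on. ∎

### 3. Positivity of $Q$

Put $\omega=c\oplus x$ and $D=1+yz+\omega(y+z)$. Then
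$$g_c(\Phi)=g_c(x)+\frac{1-x^2}{(1+cx)^2}\,f,\qquad f=\frac{y+z}{D}.$$
The required derivatives are
$$\partial_1\partial_2f=\frac{1-z^2}{D^2}\Big(1-\frac{2y(z+\omega)}D\Big)\ge1-z^2-2\omega z-4y(z+\omega),$$
$$\partial_1\partial_3f=-2t_2t_4\Big(\frac z{D^2}+\frac{(1-z^2)(y+\omega)}{D^3}\Big)\ge-2t_2t_4(y+z+\omega).$$
The first bound uses that its three factors lie in $[0,1]$.

The weight $(1-x^2)/(1+cx)^2$ decreases in $c$ and $x$. By Harris' inequality and Eq. (6), the weighted mean of $\omega$ is at most $0.25\oplus0.1535<0.39$. So $Q_\nu(V)$ is at least a positive multiple of
$$1-m_2^2-2\omega m^2-4\hat t^{\,2}(m^2+\omega)-4(\omega m^2+2mm_2\hat t\,)$$
with $\omega=0.39$. This decreases in every variable. At $m=0.334$, $m_2=0.1666$, $\hat t=0.48$ it exceeds $0.03$. ∎

### 4. Location of $\mathcal B$

Evaluating $L_\mu\psi=\lambda\psi$ at $t=0$ gives
$$\lambda=4m\,E\int\frac{(1-x^2)(1-z^2)}{[1+xz+c(x+z)]^2}\,\rho(dc)\le4m(1-p\tau^2).\tag{A2}$$
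In particular $m\ge1/4$. Equation (11) gives $\tau\le m$.

**Lower bound.** Let $\lambda=1$. Applying the Harris and Jensen inequalities to Eq. (A2),
$$m\le\frac{[1+\bar xm^2+\hat c(\bar x+m^2)]^2}{4(1-\bar x\tau)(1-m_2^2)}.$$
Any upper bound on $m$ controls the right side: $\bar x\le0.1151(1+m)$, $v$ is bounded through Eq. (A1), and $\hat c$ through Eq. (12) with $\kappa=m+v/m$. Starting from Lemma 2, we obtain successively:

| bound on $m$ | bound on $v$ | bound on $\hat c$ | new bound on $m$ |
|---|---|---|---|
| 0.334 | 0.055 | 0.250 | 0.319 |
| 0.319 | 0.053 | 0.215 | 0.309 |
| 0.309 | 0.046 | 0.190 | 0.302 |
| 0.302 | 0.042 | 0.178 | 0.298 |

Thus $\tau_c<0.3$. Equation (11), with $t=0.3$ and $n=1$, now gives $0.2757\,p\ge0.1214$. Hence $p>0.44$.

**Upper bound.** Let $p\ge0.55$, so that $\tau\le0.265$ by Eq. (6). Suppose that $\lambda>1$ or $K=K_0/2$. In either case the alternative gives $\|V_n\|=O(\theta^n)$ for $V_n=[\nu_n-\mu]$.

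We have $V_n(1)=V_0(\bar L_0\cdots\bar L_{n-1}1)$. The function in parentheses is a mixture of the $\psi_c$, of total weight at least $C(1-\eta)^n$ by Eq. (15). So $V_0(\psi_c)$ averages to zero under a limit of the normalized mixtures. On the other hand,
$$V_0(\psi_c)=g_c(\tau)-\int g_c\,d\mu\le\frac{cv-(m-\tau)}{(1+cm)(1+c\tau)}.$$
Harris' inequality gives $m\le\tau+\hat cv$, where $\hat c$ is the mean of that mixture. The trivial bound $\hat c\le1$ shows that $\tau\ge0.195$. By Eq. (11) the entire flow then lies in $\mathcal K$, so $\hat c\le0.27$.

It follows that $m\le0.28$, and Eq. (A1) gives $v\le0.028$. Therefore $m\le\tau+0.0076\le0.273$ and $m_2\le0.103$.

Averaging $\Phi\ge x+y+z-(x+y)(y+z)(z+x)$ gives
$$\bar x\,[1-2(\tau m^2+m_2^2+m^4)]\le m-2m^2+2m_2^2m^2\le0.1266.$$
Hence $\bar x\le0.1364$ and $\tau\le0.248$. Equation (A2) now yields
$$\lambda\le4(\tau+0.0076)(1-0.55\tau^2)<0.99,$$
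which contradicts $\lambda\ge1$. ∎
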